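# Optimal determination of hidden branch points and their exponents from Taylor and Fourier coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Borel–Pólya–Hoeven method of Pauls and Frisch finds those singularities of a series which lie on a certain convex hull. For branch points described by finitely many powers with analytic amplitudes, we remove this restriction and determine the best possible accuracy. Every such branch point that can be reached along a ray from the origin is recovered from $N$ coefficients, together with its leading and confluent exponents, and for large $N$ no spurious singularity appears. Each error is bounded by an explicit power of $N$ times $\rho^N$, where $\rho<1$ is given by a conformal map. A matching lower bound shows that no method can improve the worst-case errors by more than a constant factor. The error bounds apply to the inviscid Burgers equation with any trigonometric polynomial as initial condition.

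## I. Introduction

Since the work of Darboux [1], the singularities of a series $f(Z)=\sum_{n\ge0}a_nZ^n$ have been inferred from its high-order coefficients. The classical hypothesis is

$$f(Z)=B_0(Z)+(1-Z/Z_\star)^{\alpha}B_1(Z),\tag{1}$$

with $B_0$ and $B_1$ analytic in a disk of radius $R>|Z_\star|$. When there are several singularities, the more distant ones contribute exponentially little to $a_n$ and are called hidden.

Pauls and Frisch [2] reached some hidden singularities by combining a theorem of Pólya [3] with van der Hoeven's asymptotic interpolation [4]. Applications are reviewed in [5]. Their method sees a singularity $Z_j$ only if $1/Z_j$ lies on the boundary of the convex hull of the inverted singular set. Its accuracy was assessed numerically. With a fixed number of interpolation stages, the neglected remainder is a power of the number $N$ of coefficients.

Other methods give the following.

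- Fixed-order extrapolation has algebraic accuracy for the dominant singularities [6,7].
- The optimal algebraic accuracy is known for jumps of piecewise smooth functions [8].
- Padé approximants locate poles with exponential accuracy [9]. A logarithmic derivative turns (1) into a pole, but only when $B_0=0$ (see, e.g., [10]).
- Differential approximants [11] perform very well in practice, but we know of no published optimal error bound for them.

The closest rigorous work is that of Costin and Dunne [12]. They prove that, if the Riemann surface of $f$ is *known* and is uniformized by $\psi$, the optimal error on a *value* of $f$ is of order $|\psi|^N$. For unknown singularities they suggest a resonance method, whose analysis they defer.

We treat the case where the number, the positions and the exponents of the singularities are all unknown. Under hypothesis (1) our theorem says that the smallest achievable worst-case errors are

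$$|\Delta Z_\star|\asymp N^{\operatorname{Re}\alpha+1/2}\Big(\frac{|Z_\star|}{R}\Big)^{N/2},\qquad |\Delta\alpha|\asymp N^{\operatorname{Re}\alpha+5/2}\Big(\frac{|Z_\star|}{R}\Big)^{N/2}.\tag{2}$$

Here $\asymp$ means equality up to factors bounded above and below. The general theorem gives equally precise orders for any finite number of branch points, each with several exponents, whether or not they lie on Pólya's hull.

Section II defines the class of functions, and Section III introduces the surface which governs the accuracy. Section IV states the method and the theorem, which is proved in Section V. Section VI treats the Burgers equation. Section VII lists limitations and open problems.

## II. Branch points visible from the origin

The substitution $Z=e^{iz}$ turns the positive-wavenumber part of a Fourier series into a Taylor series, so it suffices to consider the latter.

Fix a disk $D=\{|Z|<R\}$, which may be much larger than the disk of convergence. A *configuration* $\theta$ consists of points $Z_1,\dots,Z_p\in D\setminus\{0\}$, integers $m_j\ge2$ called ranks, and complex exponents

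$$\alpha_{j0}=0,\ \alpha_{j1},\ \dots,\ \alpha_{j,m_j-1}.$$

For each $j$ the exponents are distinct modulo 1, and $\operatorname{Re}\alpha_{j1}<\operatorname{Re}\alpha_{jk}$ for $k\ge2$. We draw the cuts $\Gamma_j=\{sZ_j:s\ge1\}$ and set $\Omega=D\setminus\bigcup_j\Gamma_j$.

Each $Z_j$ has a *window* $U_j$, with a coordinate $v_j$ mapping $U_j$ onto the unit disk and $\Gamma_j\cap U_j$ onto $(-1,0]$. We consider two settings together.

- **Local windows.** A radius $r$ is fixed, $U_j=\{|Z-Z_j|<r\}$ and $v_j=|Z_j|(1-Z/Z_j)/r$. We require that $\overline U_j\subset D\setminus\{0\}$ and that the sets $\overline U_j\cup\Gamma_j$ be disjoint.
- **One global window.** Here $p=1$, $U_1=D$ and $v_1=(|Z_1|/R)(1-Z/Z_1)/(1-\overline Z_1Z/R^2)$. For $m_1=2$ this is the setting of (1).

A function $f$ has configuration $\theta$ if it is analytic in $\Omega$ and

$$f(Z)=\sum_{k=0}^{m_j-1}(1-Z/Z_j)^{\alpha_{jk}}B_{jk}(Z)\qquad\text{in }U_j\setminus\Gamma_j,\tag{3}$$

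with $B_{jk}$ analytic in $U_j$. The terms have distinct monodromy factors, so the decomposition is unique. Its *cost* is

$$\operatorname{cost}(\theta,f)=\max\Big\{\sup_{\Omega\setminus\bigcup U_j}|f|,\ \max_{j,k}\sup_{U_j}|B_{jk}|\Big\}+\sum_j\sum_{k\ge1}\frac1{|B_{jk}(Z_j)|}.\tag{4}$$

The last sum excludes arbitrarily weak singularities, which finitely many coefficients cannot detect. Nothing is assumed outside $D$. Along the cuts beyond the windows, only boundedness is assumed.

We fix a compact set $\Theta$ of configurations, in which $p$ and the $m_j$ may take finitely many values. Let $\mathcal F_M$ be the set of pairs $(\theta,f)$ with $\theta\in\Theta$ and cost at most $M$. The simplest function with configuration $\theta$ is

$$f_\theta(Z)=\sum_j\sum_{k\ge1}(1-Z/Z_j)^{\alpha_{jk}}.\tag{5}$$

For example, take square roots at the four points with $1/Z_j=1+i,\ 1-i,\ -1,\ 1/2$. The last value is interior to the triangle formed by the others and leaves no trace in Pólya's indicatrix. The configuration is nevertheless admissible for $R>2$ and small $r$.

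Below, $C$ and $c$ denote positive constants independent of $N$.

## III. The surface which governs the accuracy

Let $W_j$ be the unit disk of a variable $w$, projected onto $U_j$ by $v_j=w^{m_j}$. Attach it to $\Omega$ by identifying the sector $|\arg w|<\pi/m_j$ with $U_j\setminus\Gamma_j$. Each attachment is made along a connected set, so the resulting surface $X$ is simply connected. It carries the bounded function $Z$. Hence there is a conformal map $\psi$ of $X$ onto the unit disk which vanishes at the origin of $\Omega$.

Let $\psi_j$ be the value of $\psi$ at the center of $W_j$, and put

$$\rho_j=|\psi_j|\in(0,1).\tag{6}$$

The surface depends on the ranks but not on the exponents. In general $f$ is *not* single-valued on $X$, so the theorem of [12] does not apply to it.

For one global window we have $X=W_1$ and

$$\psi=\frac{\rho_1-w}{1-\rho_1w},\qquad \rho_1=(|Z_1|/R)^{1/m_1}.\tag{7}$$

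Two configurations at a small distance $\delta$ are related by a diffeomorphism of $\overline D$ which is $O(\delta)$-close to the identity in $C^1$, fixes 0, and matches points, cuts and windows. It lifts to a $(1+O(\delta))$-quasiconformal map of the surfaces. By the standard distortion theorems [13], $\psi$ depends continuously on $\theta$ and $\rho_j$ is locally Lipschitz. The constants below are thus uniform on $\Theta$.

When working in one window we drop the index $j$. We write $\omega=e^{2\pi i/m}$ and

$$S=\{0<|w|<1,\ |\arg(-w)|\le\eta\}.$$

**Lemma 1.** *For sufficiently small $\eta>0$ the following hold.*

*(a) For $w\in S$ and $1\le l<m$,*

$$|\psi(w)|\ge\rho\,e^{c|w|},\qquad |\psi(\omega^lw)|\le|\psi(w)|\,e^{-c|w|(1-|w|)}.\tag{8}$$

*(b) Near $w=0$ we have $\psi=\psi_j\,(1-\kappa w+O(w^2))$, with $|\kappa|\asymp1$ and $|\arg\kappa|\le\pi/m-2\eta$.*

*(c) On $S$ we have $|d\psi/dw|\asymp1$. On $X$ we have $1-|\psi|\le C\operatorname{dist}(\cdot,\partial X)^{1/2}$.*

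*Proof.* For one global window, (b) and (c) follow from (7), and (a) follows from

$$1-|\psi|^2=\frac{(1-\rho^2)(1-|w|^2)}{|1-\rho w|^2}.$$

For local windows, $g=-\ln|\psi|$ is bounded and harmonic in $W$. Its boundary values $g(e^{i\phi})$ are positive for $|\phi|<\pi/m$ and zero elsewhere. Put $w=se^{i\vartheta}$ and $w'=\omega^lw=se^{i\vartheta'}$. Poisson's formula gives

$$g(0)-g(w)=\frac s\pi\int_{-\pi/m}^{\pi/m}\frac{s-\cos(\vartheta-\phi)}{|e^{i\phi}-w|^2}\,g(e^{i\phi})\,d\phi,$$

$$g(w')-g(w)=\frac{s(1-s^2)}\pi\int_{-\pi/m}^{\pi/m}\frac{\cos(\vartheta'-\phi)-\cos(\vartheta-\phi)}{|e^{i\phi}-w|^2\,|e^{i\phi}-w'|^2}\,g(e^{i\phi})\,d\phi.$$

If $\vartheta=\pi$, we may take $|\vartheta'|\le\pi-2\pi/m$. Both numerators are then nonnegative, and they exceed $c$ for $|\phi|\le\pi/(2m)$. A rotation by at most $\eta$ changes them by at most $2\eta$.

The denominators are at most 16. Moreover $|e^{i\phi}-w|\ge1/2$, and $|e^{i\phi}-w'|$ is larger still wherever the second numerator is negative. Both integrals therefore exceed $c-C\eta$, which proves (a).

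Poisson's formula also gives $\kappa=\pi^{-1}\int_{-\pi/m}^{\pi/m}e^{-i\phi}g(e^{i\phi})\,d\phi$, whence (b).

Finally, $\psi$ extends univalently by reflection across the arc of $|w|=1$ near $-1$. The boundary of $X$ is piecewise analytic, with corners of angles $\pi/2$ and $3\pi/2$, at which the Green function $g$ vanishes faster than the square root of the distance. This gives (c). ∎

## IV. The least-cost method

Suppose that $a_0,\dots,a_{N-1}$ are given. Among all pairs $(\tilde\theta,\tilde f)$ with $\tilde\theta\in\Theta$ having these coefficients, choose one whose cost is at most twice the infimum. Return $\tilde\theta$.

The method uses $R$, $r$ and $\Theta$. It does not use $M$, the number of singularities or their ranks. Selecting a smallest interpolant is a familiar principle in optimal recovery [14] and in analytic continuation of data [15]. The new point is the accuracy with which it determines singularities.

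Define

$$\sigma_j=\sum_{k}\alpha_{jk}-\frac{m_j-1}2,\qquad \nu_{jk}=\operatorname{Re}\,(m_j\alpha_{jk}-\sigma_j).\tag{9}$$

**Theorem.** *(i) There are $C$ and $N_0$, depending only on $R$, $r$, $\Theta$ and $M$, with the following property. Let $(\theta,f)$ and $(\tilde\theta,\tilde f)$ in $\mathcal F_M$ have the same first $N\ge N_0$ Taylor coefficients. Then $\tilde p=p$ and, after relabeling, $\tilde m_j=m_j$ and*

$$|\tilde Z_j-Z_j|\le C\,N^{\nu_{j1}}\rho_j^N,\qquad |\tilde\alpha_{jk}-\alpha_{jk}|\le C\,N^{\nu_{jk}+m_j}\rho_j^N\tag{10}$$

*for all $j$ and all $k\ge1$.*

*(ii) Let $\theta$ be interior to $\Theta$ and let $M>\operatorname{cost}(\theta,f_\theta)$. There is $c>0$ such that, for every large $N$, one can find $(\theta,f)$ and $(\tilde\theta,\tilde f)$ in $\mathcal F_M$ with the same first $N$ coefficients and with*

$$|\tilde Z_j-Z_j|\ge c\,N^{\nu_{j1}}\rho_j^N,\qquad |\tilde\alpha_{jk}-\alpha_{jk}|\ge c\,N^{\nu_{jk}+m_j}\rho_j^N\tag{11}$$

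*for all $j$ and all $k\ge1$ simultaneously.*

Part (i), applied with $2M$, shows that the least-cost method has the accuracy (10). It misses no $Z_j$ and creates no artefact.

Any method gives the same answer for the two functions of part (ii), so for each parameter it errs on one of them by at least half of (11). The rates at $\theta$ and $\tilde\theta$ are equivalent, because $\rho_j$ is locally Lipschitz. Thus (10) is optimal up to a constant factor, for every parameter.

With (7) and $m_1=2$ we obtain (2). The root in (7) has a simple interpretation: the $N$ data must be shared among $m_1$ unknown analytic functions.

## V. Proof of the error bounds

We divide $f-\tilde f$ by $\psi^N$ and a fixed weight, and convert the quotient into a single-valued, almost analytic function on $X$. The maximum principle then gives (i). Reversing the construction gives (ii).

Two techniques are borrowed from Riemann–Hilbert asymptotics: local models built from Bessel or Meijer functions [16,17], and gluing with a small $\bar\partial$ error [18].

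### A. A rough estimate

**Lemma 2.** *Under the hypotheses of (i), for large $N$ the numbers of points and the ranks agree. After relabeling, all parameters differ by at most $Ce^{-cN}$.*

*Proof.* We first show that the differences tend to zero uniformly. Otherwise there is a sequence of counterexamples with $N\to\infty$. Compactness of $\Theta$ and Montel's theorem give two limit pairs with the same Taylor series, nonzero amplitudes $B_{jk}(Z_j)$ for $k\ge1$, and different configurations.

This is impossible, because the Taylor series determines the configuration. The $Z_j$ are the points of $D$ at which radial continuation first fails. The terms of (3) are the components of $f$ in the eigenspaces of the monodromy. Since their amplitudes are nonzero, they determine the exponents.

Now work in the coordinate $v$ of a window of $\theta$. Absorbing bounded, zero-free analytic factors into the amplitudes, write

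$$f=\sum_kf_k,\quad f_k=v^{\alpha_k}B_k(v),\qquad \tilde f=\sum_k\tilde f_k,\quad \tilde f_k=(v-d)^{\alpha_k+\epsilon_k}\tilde B_k(v).\tag{12}$$

Here $\epsilon_0=0$ and $|d|\asymp|\tilde Z_j-Z_j|$. Let $T$ denote continuation once around a circle $|v|=\text{const}>|d|$. Put

$$\lambda_k=e^{2\pi i\alpha_k},\qquad \tilde\lambda_k=e^{2\pi i(\alpha_k+\epsilon_k)},\qquad \mathcal L=\prod_{k=0}^{m-1}(T-\lambda_k).$$

For $h=f-\tilde f$ we have

$$\mathcal Lh=-\sum_{k\ge1}\tilde f_k\prod_{l=0}^{m-1}(\tilde\lambda_k-\lambda_l).\tag{13}$$

Choose a fixed $s_0$ so small that $|B_k|,|\tilde B_k|\ge c$ on $|v|\le2s_0$ for $k\ge1$. For large $N$ we have $|d|<s_0/4$.

By Schwarz's lemma, $|h|\le C2^{-N}$ on a fixed disk about $Z=0$. Follow the ray toward $Z_j$ until $|v|=s_0$, then go $2m$ times around this circle. The function $h$ is analytic and bounded in a neighborhood of fixed width of this path. Finitely many applications of the three-circles theorem give $|h|\le Ce^{-cN}$ in a narrower neighborhood.

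Applying $\prod_{l\ne k}(T-\tilde\lambda_l)$ to (13) isolates its $k$th term. Hence $\epsilon_k=O(e^{-cN})$. Applying $\prod_{l\ne1}(T-\lambda_l)$ to $h$ then gives $\tilde f_1/f_1=1+O(e^{-cN})$. By Cauchy's estimate,

$$\frac{\alpha_1+\epsilon_1}{v-d}-\frac{\alpha_1}v+\frac{\tilde B_1'}{\tilde B_1}-\frac{B_1'}{B_1}=O(e^{-cN})\qquad\text{on }|v|=s_0.$$

Multiplying by $v$ and integrating around the circle gives $(\alpha_1+\epsilon_1)d=O(e^{-cN})$. ∎

### B. The local model

Near $w=0$ we use the variable $\xi=N\kappa w$. We call $\sum_k\xi^{m\alpha_k}A_k(\xi^m)$, with analytic coefficients $A_k$, a *Darboux sum*.

**Lemma 3.** *There are functions $Y_0,\dots,Y_{2m-1}$, analytic on the Riemann surface of $\ln\xi$, with the following properties.*

*(a) As $\xi\to\infty$ with $|\arg\xi|\le\pi+\pi/m-\eta$,*

$$Y_n(\xi)=\xi^{\sigma-m+n}e^{-\xi}\,[1+O(1/\xi)].$$

*(b) The functions $Y_m,\dots,Y_{2m-1}$ are Darboux sums. Their matrix of coefficients is entire and has a nonzero constant determinant.*

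*(c) Modulo Darboux sums with entire coefficients,*

$$\sum_{n<m}\gamma_nY_n\equiv\beta_0\,\xi^{m\alpha_1-m}+\sum_{k\ge1}\beta_k\,\xi^{m\alpha_k}\ln\xi.\tag{14}$$

*The map $\gamma\mapsto\beta$ is a linear isomorphism of $\mathbb C^m$. The image of $(1,0,\dots,0)$ has no zero component.*

*Proof.* Put $\tau=(\xi/m)^m$ and $\Pi(s)=(s+\alpha_1-1)\prod_{k\ge1}(s+\alpha_k)$. For a rational function $F$ define

$$I[F]=\frac1{2\pi i}\int F(s)\prod_{k=0}^{m-1}\Gamma(s+\alpha_k)\,\tau^{-s}\,ds,$$

on a vertical line to the right of all poles. The series of residues continues $I[F]$ to all arguments. For $0\le n<m$ set

$$Y_n=c_0(-\xi\partial_\xi)^nI[1/\Pi],\qquad Y_{m+n}=c_1(-\xi\partial_\xi)^nI[1].$$

Since $1/(s+a)=\Gamma(s+a)/\Gamma(s+a+1)$, both integrals are Meijer functions. We use Barnes's asymptotic formula [19, Sec. 5.7]: for $m\ge2$ and $n\ge0$, on closed subsectors of $|\arg\tau|<(m+1)\pi$,

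$$G^{n+m,\,0}_{n,\,n+m}\Big(\tau\,\Big|\,{\mathbf a\atop\mathbf b}\Big)=\frac{(2\pi)^{(m-1)/2}}{\sqrt m}\,\tau^{[\sum b_l-\sum a_l-(m-1)/2]/m}\,e^{-m\tau^{1/m}}\big[1+O(\tau^{-1/m})\big],$$

locally uniformly in the parameters. This gives (a) for suitable nonzero $c_0$ and $c_1$. Differentiation is justified by Cauchy's estimate.

The residues give $I[1]=\sum_ky_k$, where $y_k$ is $\tau^{\alpha_k}$ times an entire function not vanishing at 0. The $y_k$ are independent solutions of $\prod_k(\alpha_k-\tau\partial_\tau)\,y=\tau y$. By Abel's formula their Wronskian with respect to $\ln\tau$ is a nonzero constant times $\tau^{\sum\alpha_k}$. This proves (b).

The left side of (14) is $c_0I[F]$ with $F=\sum_{n<m}\gamma_n(ms)^n/\Pi(s)$. The $m$ zeros of $\Pi$ are distinct, so the residues of $F$ there depend isomorphically on $\gamma$. None of them vanishes for $\gamma=(1,0,\dots,0)$.

At $s=1-\alpha_1$ the product of Gamma functions is finite and nonzero. At $s=-\alpha_k$ it has a simple pole. Each residue of $F$ therefore contributes a nonzero multiple of the corresponding term of (14). All other contributions form a Darboux sum. ∎

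### C. An almost analytic function on the disk

Let $\Delta_N=\{|\psi|\le1-1/N\}\subset X$. By Lemma 1(c), this set stays at a distance at least $cN^{-2}$ from $\partial X$. By Lemma 2, the cuts and windows of $\tilde\theta$ are exponentially close to those of $\theta$.

Consequently $h$ continues from the origin to $\Delta_N$, once we remove exponentially small disks about the centers of the $W_j$ and cut along the negative $w$ axes. By (12) it also continues across these cuts, up to $|\arg w|\le\pi+\eta$. All these determinations are bounded by $C$ on $\partial\Delta_N$.

On the same cut surface define

$$\Phi=\psi^N\prod_j(\psi-\psi_j)^{\sigma_j-m_j},\qquad G=h/\Phi.\tag{15}$$

The function $G$ is analytic at the origin because $h=O(Z^N)$. The cuts are analytic arcs meeting $|\psi|=1$ transversally, so the arguments of the factors $\psi-\psi_j$ are bounded. The product in (15) thus has modulus $\asymp|w|^{\operatorname{Re}\sigma-m}$ in each $W_j$, and $\asymp1$ elsewhere.

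We now fix a large number $K$ and take $N$ large in terms of $K$. The constants $C$ and $c$ will not depend on $K$. We write $O_K$ for bounds that may depend on it.

**Near a branch point.** For $K\le|\xi|\le2K$ and $|\arg w|\le\pi+\eta$, Lemma 1(b) gives

$$\Phi=\Lambda\,\xi^{\sigma-m}e^{-\xi}\,[1+O_K(1/N)],\qquad |\Lambda|\asymp\rho^NN^{m-\operatorname{Re}\sigma},\tag{16}$$

with $\Lambda$ independent of $\xi$. Put $\delta=|d|+\sum|\epsilon_k|$, which is exponentially small. In the same region,

$$(v-d)^{\alpha_k+\epsilon_k}=v^{\alpha_k}\big[1-\alpha_kd/v+\epsilon_k\ln v+O(\delta^2N^C)\big],$$

and $\ln v=m\ln\xi-m\ln(N\kappa)$. The constant part of this logarithm contributes only a Darboux sum. Set $b_k=\tilde B_k(0)$ and

$$\beta_0=\frac{\alpha_1b_1\,d\,(N\kappa)^{m-m\alpha_1}}\Lambda,\qquad \beta_k=-\frac{m\,b_k\,\epsilon_k\,(N\kappa)^{-m\alpha_k}}\Lambda\quad(k\ge1).\tag{17}$$

These are the errors measured in the units of the theorem:

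$$|\beta_0|\asymp\frac{|d|}{N^{\nu_1}\rho^N},\qquad |\beta_k|\asymp\frac{|\epsilon_k|}{N^{\nu_k+m}\rho^N}.\tag{18}$$

Then $-\tilde f/\Lambda$ is the sum of a Darboux sum, the right side of (14), and a remainder

$$\mathcal R=O_K(N^{-c})\,|\beta|.\tag{19}$$

Indeed, up to constant factors, $\Lambda\mathcal R$ consists of three kinds of terms.

- The terms $d\,\tilde B_k(0)v^{\alpha_k-1}$ with $k\ge2$ gain a factor $N^{-m\operatorname{Re}(\alpha_k-\alpha_1)}$ over the term with $k=1$.
- The terms $\epsilon_k[\tilde B_k(v)-b_k]v^{\alpha_k}\ln\xi$ gain a factor $N^{-m}$.
- The quadratic terms gain a factor $\delta N^C$.

Estimate (19) persists if the $b_k$ in (17) are changed by exponentially small amounts, the difference being included in $\mathcal R$.

Let $\gamma$ correspond to $\beta$ by Lemma 3(c). Since $f$ is a Darboux sum, Lemma 3(b) gives unique functions $Q_l$, analytic for $|\xi|\le2K$, such that

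$$\frac h\Lambda=\sum_{n<m}\gamma_nY_n+\sum_{l<m}Q_l(\xi^m)\,Y_{m+l}+\mathcal R.\tag{20}$$

We associate with it the single-valued function

$$Q(\xi)=\sum_{n<m}\gamma_n\xi^n+\sum_{l<m}\xi^{m+l}Q_l(\xi^m).\tag{21}$$

Let $q=\max_{|\xi|\le2K}|Q|$. Cauchy's estimate gives $|\gamma_n|\le qK^{-n}$. Weighted averages over the rotations $\xi\mapsto\omega\xi$ give $|\gamma_l\xi^l+\xi^{m+l}Q_l|\le q$. Hence every term of (21) is $O(q)$.

By Lemma 1(b), Lemma 3(a) applies whenever $|\arg w|\le\pi+\eta$. With (16) and (19) we obtain

$$|G-Q|\le Cq/K\qquad(K\le|\xi|\le2K,\ |\arg w|\le\pi+\eta).\tag{22}$$

**Across a cut.** On $S$ the function $G$ has two determinations: $G^-$, with $\arg w$ near $-\pi$, and $G^+=T^mG^-$. Write

$$\mathcal L=T^m+\sum_{l=1}^{m-1}\ell_lT^l+(-1)^m\prod_k\lambda_k.$$

The exponent $\sigma$ was chosen so that $T^m\Phi=(-1)^{m-1}\big(\prod_k\lambda_k\big)\Phi$. Therefore

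$$G^+-G^-=\frac{\mathcal Lh}{T^m\Phi}-\sum_{l=1}^{m-1}\ell_l\,\frac{T^l\Phi}{T^m\Phi}\,T^lG^-.\tag{23}$$

**Gluing.** On $S$ replace $G$ by $(1-\chi)G^++\chi G^-$. Here $\chi$ is a smooth function of the angle, rising from 0 at $\pi-\eta$ to 1 at $\pi+\eta$ and constant near both ends. On $K\le|\xi|\le2K$ pass from $Q$ to this function by a smooth cutoff depending on $|\xi|/K$.

Doing this in every window produces a single-valued function on $\Delta_N$,

$$P=\sum_a\chi_aP_a.\tag{24}$$

The $\chi_a$ form a partition of unity, and each $P_a$ is a function $Q$ or a determination of $G$. Define

$$\mathcal E=\sum_a(\bar\partial\chi_a)P_a,\qquad \mathcal C\mathcal E(\psi)=\frac1\pi\int\frac{\mathcal E(\psi')}{\psi-\psi'}\,dA(\psi'),\tag{25}$$

where $\bar\partial=\partial/\partial\bar\psi$, $dA$ is the area element, and the integral extends over $\Delta_N$. Then $\bar\partial\,\mathcal C\mathcal E=\mathcal E$ in $\Delta_N$. We write $\|\cdot\|$ for the supremum norm.

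**Lemma 4.** *For large $K$ and $N\ge N_0(K)$ we have $|\beta|\le C\|P\|$ in every window, and*

$$\|\mathcal C\mathcal E\|\le(C/K)\,\|P\|.\tag{26}$$

*Proof.* By (22), $|P-Q|\le Cq/K$ for $|\xi|\le2K$. Hence $q\le2\|P\|$, which bounds $\gamma$ and $\beta$.

Now let $w\in S\cap\Delta_N$ with $|\xi|\ge2K$. The points $\omega^lw$, $1\le l<m$, lie outside $S$, and they lie in $\Delta_N$ by (8). Thus $G=P$ at these points. By (8), the sum in (23) is at most $C\|P\|e^{-cN|w|(1-|w|)}$.

By (8), (13) and (18), the first term of (23) is at most

$$C\sum_{k\ge1}|\beta_k|\,(N|w|)^{\nu_k+m}e^{-cN|w|}\le C\|P\|\,e^{-cN|w|/2}.\tag{27}$$

Since $\sum_a\bar\partial\chi_a=0$, only differences of the $P_a$ enter $\mathcal E$. Using Lemma 1(c) we find

$$|\mathcal E|\le C\|P\|\times\begin{cases}N/K^2,&K\le|\xi|\le2K,\\[2pt] |w|^{-1}e^{-cN|w|(1-|w|)},&w\in S,\ |\xi|\ge2K,\end{cases}$$

and $\mathcal E=0$ elsewhere.

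For any bounded function $F$, one has $\|\mathcal CF\|\le C\|F\|\,(\text{area of the support of }F)^{1/2}$. The annulus therefore contributes at most $C\|P\|/K$ to (26). Divide the rest of $S$ dyadically, in $N|w|$ for $|w|\le1/2$ and in $N(1-|w|)$ for $|w|\ge1/2$. These two parts contribute at most

$$C\|P\|\sum_{n\ge0}e^{-c2^nK}\qquad\text{and}\qquad C\|P\|\sum_{n\ge0}e^{-c2^n}(2^n/N)^{1/2}.$$

This proves (26). ∎

Note that the proof uses analyticity of the amplitudes $B_k$ only in the disks $|\xi|<K$. Elsewhere the relations (20)–(23) are pointwise linear algebra.

### D. The upper bound

All the $P_a$ are analytic, so $\bar\partial P=\mathcal E$ and $P-\mathcal C\mathcal E$ is analytic in $\Delta_N$. On $\partial\Delta_N$ we have $|\psi|^N\ge1/4$, hence $|P|\le C$. The maximum principle and (26) give

$$\|P\|\le C+2\|\mathcal C\mathcal E\|\le C+(C/K)\|P\|.$$

For large $K$ this yields $\|P\|\le C$, and so $|\beta|\le C$ in every window. By (18) this is (10). Together with Lemma 2 it proves part (i). ∎

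### E. The lower bound

We now start from $P$ and construct $f$ and $\tilde f$. Fix a small $\mu>0$. Let $\mathcal P$ be the set of continuous functions on $|\psi|\le1$ which are analytic in the disks $|\xi|<K$ and satisfy $\|P-\mu\|\le\mu$. This set is closed, bounded and convex.

**Construction of $\tilde f$.** Let $P\in\mathcal P$. In each window let $\gamma$ be the vector of the first $m$ Taylor coefficients of $P$ in $\xi$. Define $\beta$ by (14). Define $d$ and the $\epsilon_k$ by (17), taking for $b_k$ the amplitudes of $f_\theta$ in the coordinate $v$.

These shifts are $O(N^C\rho^N)$ and define a configuration $\tilde\theta\in\Theta$. Put $\tilde f=f_{\tilde\theta}$. Its amplitudes differ exponentially little from the $b_k$, so (19) holds. Being explicit, $\tilde f$ continues boundedly up to $\partial X$. We may therefore use all of $X$ in place of $\Delta_N$.

**Construction of $f$.** Outside the windows put $f=\tilde f+\Phi P$. In a window we seek $f=\sum_kv^{\alpha_k}B_k(v)$, with $B_k$ for the moment only continuous.

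For $|\xi|<K$, set $Q=P$. Then (21) and the linear relation of Lemma 3(b) underlying (20) give analytic $B_k$.

Elsewhere, (24) expresses the $m$ values of $P$ above a point $v$ as $\mathsf M(v)\mathbf B+\mathbf r(v)$, where $\mathbf B=(B_k)$ and the coefficients are smooth. The matrix $\mathsf M$ is invertible, as we check in the two regions.

- For $|\xi|\le2K$, the vector $\mathbf B$ is equivalent to the $m$ values of $Q$, by Lemma 3(b). The linear part of the map from these values to those of $P$ is the identity plus $O(1/K)$, as in (22).
- For $|\xi|\ge2K$, the vector $\mathbf B$ is equivalent to the values of $h$ on $m$ consecutive sheets, by a Vandermonde determinant. If none of the $m$ points lies in $S$, these values are those of $\Phi P$. If one does, the other $m-1$ values of $P$ determine $G^+-G^-$ through (13) and (23). The last value then determines $G^+$ and $G^-$.

For one global window, $\mathsf M$ has a pole at $Z=0$, but $\mathbf B$ remains continuous there because it is computed from $\Phi P$.

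**A fixed point.** The functions $P_a$ are now defined, and so is $\mathcal E=\mathcal E(P)$. For fixed $N$, the function $\mathcal E(P)$ is uniformly bounded on $\mathcal P$, depends continuously on $P$, and vanishes for $|\xi|<K$. The proof of Lemma 4 applies unchanged.

Hence $P\mapsto\mu+\mathcal C\mathcal E(P)$ maps $\mathcal P$ continuously into itself. Its image is equicontinuous, being made of Cauchy transforms of uniformly bounded functions. Schauder's theorem gives a fixed point, which satisfies

$$\bar\partial P=\mathcal E,\qquad \|P-\mu\|\le C\mu/K.\tag{28}$$

Each $P_a$ is an affine function of $\mathbf B$ with analytic coefficients. Differentiating (24) in the sense of distributions and using (28), we get $\mathsf M\,\partial\mathbf B/\partial\bar v=0$. The $B_k$ are therefore analytic, the point $Z=0$ being removable. On $\Omega$, away from the disks $|\xi|\le2K$, we have $\mathcal E=0$ and $f=\tilde f+\Phi P$. Thus $f$ is analytic in $\Omega$, has configuration $\theta$, and satisfies $f-\tilde f=O(Z^N)$.

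**The costs.** Away from the disks $|w|<1/2$, all determinations used satisfy $|h|\le C\mu$, while $\tilde f-f_\theta\to0$ uniformly. By Vandermonde inversion, the amplitudes of $f-f_\theta$ are at most $C\mu+o(1)$ for $1/2\le|w|<1$. The maximum principle extends this bound to the whole window.

For small $\mu$ and large $N$ we thus have $\operatorname{cost}(\theta,f)\le M$. Also $\operatorname{cost}(\tilde\theta,\tilde f)\to\operatorname{cost}(\theta,f_\theta)<M$.

**The separation.** By (28), $\gamma=\mu\,[(1,0,\dots,0)+O(1/K)]$ in every window. Lemma 3(c) gives $|\beta_k|\ge c\mu$ for all $k\ge0$ when $K$ is large. By (18) this is (11), and part (ii) is proved. ∎

### F. Further remarks on precision and computation

**Rounded coefficients.** Suppose that we only know numbers $y_n$ with

$$\sum_{n<N}|y_n-a_n|\,R^n\le M.$$

Adding the polynomial $\sum_{n<N}(y_n-a_n)Z^n$ to $f$ leaves the configuration unchanged and raises the cost by at most $M$. The method applied to the $y_n$ therefore still achieves (10). It suffices to know $N\log_{10}(R/\min_j|Z_j|)+O(\ln N)$ significant digits.

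**A least-squares variant.** Replace the maximum in (4) by the Hilbert norm whose square is

$$\int_{\Omega\setminus\bigcup\{|v_j|\le1/2\}}|f|^2\,dA+\sum_{j,k}\int_{U_j}|B_{jk}|^2\,dA.$$

For fixed $\tilde\theta$ and fixed values $\tilde B_{jk}(\tilde Z_j)$, minimizing the cost is then a linear least-squares problem with finitely many constraints.

The mean value inequality bounds $\tilde f$ and its amplitudes by $C$ on compact subsets of their domains, and by $CN^2$ at the points near $\partial X$ used above. The weaker bound enters only twice. In (27), for $|w|\ge1/2$, it is absorbed by the exponential. In Section V.D it multiplies the bound on $\partial\Delta_N$. This variant therefore satisfies (10) with at most an extra factor $N^2$, and keeps the optimal exponential rates.

## VI. Application to the Burgers equation with multimode initial conditions

Consider $\partial_tu+u\,\partial_xu=0$, with a nonconstant real trigonometric polynomial $u_0$ as initial condition, at a time $t>0$ before the first shock. This includes the test cases of [2]. The solution is $u=(z-a)/t$, where $a(z)$ inverts the Lagrangian map $z=a+tu_0(a)$. Let

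$$f(Z)=\sum_{k>0}\hat u_kZ^k,\qquad Z=e^{iz}.$$

This function differs from $u$ by a function analytic and bounded in the lower half of the $z$ plane. We show that it belongs to the class of Section II.

The Jacobian $J=1+tu_0'(a)$ has finitely many zeros modulo $2\pi$. If $|a|\to\infty$ while $z$ stays bounded, then $|u_0(a)|\to\infty$, so that $|\operatorname{Im}a|\to\infty$. The highest harmonic then dominates and $|J|\to\infty$.

Since $da/dz=1/J$, the function $a(z)$ stays bounded along paths of bounded length starting in $[0,2\pi]$. Its continuation can therefore stop only at the image of a zero of $J$, where it has a convergent Puiseux expansion without negative powers.

It follows that radial continuation of $f$ is obstructed on finitely many rays. Choose any $R$ different from the moduli of the first obstructions, and call $Z_1,\dots,Z_p$ those lying in $D$. Then $f$ is analytic and bounded in $\Omega$.

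At each $Z_j$, group the Puiseux terms according to their exponent modulo 1. Factor out the lowest power in each non-integer class that occurs. This gives (3) with real exponents and nonzero amplitudes. For small $r$ the configuration is admissible and has finite cost.

Part (i) of the theorem thus applies for any $\Theta$ containing this configuration. *Every complex singularity that can be reached vertically from the real axis is determined with exponential accuracy by the Fourier coefficients.* No genericity assumption is needed, and the position relative to the convex hull plays no role.

At a simple zero of $J$ we have $m_j=2$, $\alpha_{j1}=1/2$ and $\nu_{j1}=1$. The errors are then $O(N\rho_j^N)$ for the position and $O(N^3\rho_j^N)$ for the exponent.

## VII. Concluding remarks

For branch points of the form (3), neither the convex hull nor algebraic convergence is a limitation inherent in the data. Each coefficient supplies asymptotically $\log_{10}(1/\rho_j)$ digits of the $j$th singularity. This number depends on the positions and ranks and on the sizes of $D$ and the windows. The values of the exponents affect only the power of $N$.

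The gain relies on an assumption about the type of the singularities, which Pólya's theorem does not need. Our theorem does not cover poles, logarithms or essential singularities at the $Z_j$. It does not locate a singularity lying exactly behind another on the same ray. Optimality refers to the class $\mathcal F_M$, and further information, such as a differential equation for $f$, may allow better accuracy.

The results are asymptotic, and we have made no numerical tests. We have not estimated $N_0$, and the minimization over $\tilde\theta$ is not convex, so an efficient implementation remains to be devised. Two other open problems are the behavior of the constants when singularities or exponents merge, and the optimal accuracy when the noise exceeds the level allowed in Section V.F. For Padé approximants and conformal maps, the effect of noise has been analyzed in [20].
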